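\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[english]{babel}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\Sl{\underline S}
\def\qed{\hfill\ensuremath{\Box}\medskip}
\def\proof{\noindent{\em Proof.} }

\begin{document}

\title{Minimal-time bioremediation of a water resource\\ with any number of compartments in series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the decontamination in minimal time of a water resource by a side bioreactor, the resource being a chain of $n$ compartments with arbitrary volumes. Gajardo, Harmand, Ram\'irez and Rapaport studied the case $n=2$ with a concave growth function $\mu$. We solve their problem for every $n$, replacing concavity by strict convexity of $1/\mu$. The optimal flow rate is unique, the first-order conditions are sufficient, and there are at most four phases: constant, decreasing, increasing, constant. We find exactly when a constant flow rate is optimal, which corrects the known formula for $n=2$. We then allow every flow rate up to washout. From a uniformly polluted resource the optimal control is again unique. It is strictly faster, and its last phase is decreasing instead of constant. From other initial states, uniqueness can then fail.
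\end{abstract}

\section{Introduction}

A lake that contains an excess of nutrients can be cleaned without draining it and without adding microorganisms to it. Water is pumped through a small bioreactor, separated from the biomass, and sent back. A high flow rate treats much water poorly and a low one treats little water well, so that the choice of the flow rate over time is an optimal control problem.

Gajardo, Harmand, Ram\'irez and Rapaport \cite{GHRR} solved this problem for a perfectly mixed resource and then analysed two compartments in series, with an increasing concave growth function. For two compartments they found that the optimal flow rate ends with a constant phase, that it increases just before this phase, and that the optimal trajectory is unique. They also gave a formula for the states from which a constant flow rate is optimal (Propositions 4--6 of the arXiv version, whose numbering we follow). Later works deal with a dead zone \cite{dead}, two patches coupled by diffusion \cite{patches}, and a recirculation pump used as a second control \cite{recirc}; see \cite{survey} for a review.

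Chains of many tanks are the standard description of flows between perfect mixing and plug flow \cite{Lev}. To our knowledge, the problem has not been solved for chains of more than two compartments, and the uniqueness argument of \cite{GHRR}, based on a planar cooperative system, is specific to two. The present paper contributes the following.
\begin{itemize}
\item[-] For any number of compartments, any volumes, any ordered initial state and a larger class of growth functions, the optimal control exists, is unique, and is characterized by first-order conditions. Its shape is described on the whole time interval (Propositions \ref{shape} and \ref{main}).
\item[-] The states from which a constant flow rate is optimal are determined for every $n$ (Proposition \ref{constant}). For $n=2$ the answer differs from that of \cite{GHRR} (Remark \ref{correction}).
\item[-] The controls in \cite{GHRR} are restricted by a bound that is stronger than the physical one. We solve the problem under the physical bound for a uniformly polluted resource (Proposition \ref{washout}), and show that uniqueness does not extend to all ordered states (Proposition \ref{counter}).
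\end{itemize}

The model is that of \cite{GHRR}, with $n\ge2$ compartments of volumes $V_1,\dots,V_n$. Water is pumped from compartment $1$ at rate $Q$ into a chemostat of volume $V_r$. It returns to compartment $n$ and flows from compartment $i+1$ to compartment $i$. The chemostat is small and is taken at quasi-steady state, so its output concentration $S_r$ is given by $Q=V_r\mu(S_r)$, where $\mu$ is the growth function \cite{SW}. With $\alpha_i=V_r/V_i$, the concentrations satisfy
\begin{equation}\label{model}
\dot S_i=\alpha_i\,\mu(S_r)\,(S_{i+1}-S_i),\qquad i=1,\dots,n,\qquad S_{n+1}:=S_r .
\end{equation}

\noindent{\bf Assumption A.} The function $\mu$ is continuous on $[0,\infty)$, with $\mu(0)=0$. On $(0,\infty)$ it is $C^2$, with $\mu'>0$ and $(1/\mu)''>0$.

\medskip
The last condition reads $\mu\mu''<2(\mu')^2$. It holds for the increasing concave laws of \cite{GHRR}, and also for sigmoidal laws such as $s^p/(1+s^p)$ with $p>1$.

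\medskip
\noindent{\bf Problem.} Fix a threshold $\Sl>0$ and an initial state in
\[
\mathcal D=\{S\in\R^n \mid S_1\ge S_2\ge\dots\ge S_n>0\},\qquad\text{with } S_1(0)>\Sl .
\]
For $j\in\{1,n\}$, problem $(P_j)$ is to reach $\{S_1\le\Sl\}$ in minimal time with a measurable control such that $0<S_r\le S_j$. Problem $(P_n)$, for which $\mathcal D$ is invariant, is the one of \cite{GHRR} when $n=2$. Problem $(P_1)$ only requires that the flow rate does not exceed the washout value $V_r\mu(S_1)$. Section 2 treats both problems when the total pumped volume is prescribed. Sections 3 and 4 are devoted to $(P_n)$ and $(P_1)$ respectively, and Section 5 discusses the results.

\section{The case of a prescribed pumped volume}

As is classical in residence time theory, we take as independent variable the pumped volume $\tau=\int_0^t\mu(S_r)\,dt$, measured in units of $V_r$. Write $u(\tau)$ for $S_r$ and put $c=1/\mu$. The dynamics and the duration become
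\begin{equation}\label{linear}
S_i'=\alpha_i(S_{i+1}-S_i),\quad S_{n+1}=u,\qquad T=\int_0^\Theta c(u)\,d\tau ,
\end{equation}
where $\Theta$ is the final value of $\tau$. A control is {\em admissible} if $0<u\le S_j$. All concentrations then stay in $(0,S_1(0)]$. Let $J(\Theta)$ be the infimum of $T$ over the admissible controls with $S_1(\Theta)\le\Sl$. The minimal time is $\inf J$. For fixed $\Theta$ the problem is convex, and the main difficulty is the dependence on $\Theta$.

By Assumption A, $\varrho=-c'$ is a decreasing diffeomorphism of $(0,\infty)$ onto itself. Let $U$ be its inverse, extended by $+\infty$ on $(-\infty,0]$.

Let $k_i$ be the convolution of the exponential densities of rates $\alpha_1,\dots,\alpha_i$, extended by $0$ to negative arguments. Put
\[
k=k_n,\qquad \kappa=k_{n-1},\qquad K(\sigma)=\int_0^\sigma\kappa,\qquad \beta=\kappa'/\kappa .
\]
The next facts are classical in total positivity \cite{Karlin}, and the proof of (b) is an instance of Efron's monotonicity argument \cite{Efron}.

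\begin{lemma}\label{kernels}
On $(0,\infty)$ the following holds.

(a) The function $k_i'/k_i$ is non-increasing, and strictly decreasing if $i\ge2$. Hence $k_i(\sigma-s)/k_i(\sigma)$ is non-decreasing in $\sigma$ for $s\ge0$. Moreover $k_i'/k_i\le k_{i+1}'/k_{i+1}$.

(b) One has $\beta(\sigma)\le\kappa(\sigma)/K(\sigma)-1/\sigma$.
\end{lemma}

\proof Write $\alpha=\alpha_{i+1}$. The function $k_1'/k_1$ is constant. If $k_i$ is log-concave, then
\[
\frac{k_{i+1}(\sigma)}{k_i(\sigma)}=\int_0^\sigma\alpha e^{-\alpha s}\,\frac{k_i(\sigma-s)}{k_i(\sigma)}\,ds
\]
is strictly increasing. Since $k_{i+1}'/k_{i+1}=\alpha(k_i/k_{i+1}-1)$, part (a) follows by induction.

Next we show that $e_i(\sigma)=\sigma k_i'(\sigma)/k_i(\sigma)$ is non-increasing. This is clear for $i=1$. Differentiating $k_{i+1}(\sigma)=\sigma\int_0^1k_i(\sigma x)\alpha e^{-\alpha\sigma(1-x)}dx$ gives
\[
e_{i+1}(\sigma)=1+\E\,e_i(X)-\alpha\,\E\,Y ,
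\]
where $X$ and $Y$ have densities on $(0,\sigma)$ proportional to $k_i(x)e^{\alpha x}$ and $k_i(\sigma-y)e^{-\alpha y}$. Both increase stochastically with $\sigma$. Indeed, the first density is the truncation of a fixed function, and the second has a monotone likelihood ratio by (a). This completes the induction. Finally,
\[
\sigma\kappa(\sigma)=\int_0^\sigma(1+e_{n-1})\kappa\ \ge\ (1+\sigma\beta(\sigma))K(\sigma),
\]
which is (b).\qed

By (a), if $\kappa'\le0$ at some positive point, then $\kappa'<0$ beyond that point.

Put $y_0=S_n(0)$. Let $F_j(\tau)$ be the value of $S_j$ under the control $u\equiv y_0$, and let $F=F_1$. With $\omega=k$ if $j=1$ and $\omega(\sigma)=\alpha_ne^{-\alpha_n\sigma}$ if $j=n$, one has
\begin{equation}\label{conv}
S_1=F-k*(y_0-u),\qquad S_j=F_j-\omega*(y_0-u),
\end{equation}
where $*$ is the convolution on $[0,\infty)$. Moreover
\begin{equation}\label{P}
P:=-F'=\sum_{i<n}\big(S_i(0)-S_{i+1}(0)\big)k_i\ \ge0,\qquad P'\le\beta P ,
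\end{equation}
the last inequality coming from Lemma \ref{kernels}(a). The response to the zero input, $F^0(\tau)=F(\tau)-y_0\int_0^\tau k$, decreases strictly from $S_1(0)$ to $0$.

Multipliers will be functions of the backward variable $\sigma=\Theta-\tau$. When a multiplier and a state or a control appear in the same formula, they are evaluated at $\sigma$ and at $\Theta-\sigma$ respectively. For a number $\lambda\ge0$ and a bounded measurable function $\nu\ge0$, define
\[
q=\lambda k-\omega*\nu,\qquad r=q+\nu .
\]
For $x>0$ let $\varphi(x)=\max_{u>0}\,[x(y_0-u)-c(u)]$. The maximum is attained only at $U(x)$, and $\varphi'=y_0-U$, $\varphi''=1/c''(U)$. When $r$ takes its values in a compact subset of $(0,\infty)$, we set
\[
\Phi(\Theta,\lambda,\nu)=\lambda(F(\Theta)-\Sl)-\int_0^\Theta\varphi(r)\,d\sigma-\int_0^\Theta\nu\,(F_j-y_0)\,d\sigma .
\]
By (\ref{conv}) and Fubini's theorem, every admissible control satisfies
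\begin{equation}\label{duality}
T=\Phi(\Theta,\lambda,\nu)+\lambda(\Sl-S_1(\Theta))+\int_0^\Theta\nu\,(S_j-u)+\int_0^\Theta\big[c(u)-r(y_0-u)+\varphi(r)\big].
\end{equation}
Both integrands are non-negative, so $J(\Theta)\ge\Phi(\Theta,\lambda,\nu)$.

We call $(\Theta,u,\lambda,\nu)$ an {\em extremal} if $u$ is admissible, $\lambda\geq0$, $\nu\ge0$, the functions $u$ and $\nu$ are continuous, and
\begin{gather}
r=\varrho(u),\qquad \nu\,(S_j-u)=0,\label{kkt}\\
S_1(\Theta)\le\Sl,\qquad\lambda(\Sl-S_1(\Theta))=0.\label{slack}
\end{gather}
Conditions (\ref{kkt}), together with $\nu\ge0$ and $u\le S_j$, are equivalent to
\begin{equation}\label{minform}
\nu=(\varrho(S_j)-q)^+,\qquad u=\min(S_j,U(q)).
\end{equation}
In particular $q$ is $C^1$, and $\nu$, $r$, $u$ are Lipschitz.

\begin{proposition}\label{fixed}
Under Assumption A, for $j\in\{1,n\}$, $J(\Theta)$ is finite exactly when $F^0(\Theta)<\Sl$. There is then an extremal with horizon $\Theta$. For any such extremal, $u$ is the only control that achieves $J(\Theta)$, and $J(\Theta)=\Phi(\Theta,\lambda,\nu)$.

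Moreover, $J$ is a continuous function of $(\Theta,\Sl)\in(0,\infty)\times(0,S_1(0))$ with values in $(0,\infty]$, and $J(\Theta)\ge\Theta\,c(S_1(0))$. In particular $(P_j)$ has an optimal control.
\end{proposition}

\proof Since $S_1=F^0+k*u$, the condition $F^0(\Theta)<\Sl$ is necessary. Assume that it holds. A small constant control $\varepsilon\le y_0$ is admissible and gives a final value $S_1^\varepsilon(\Theta)<\Sl$.

Fix $\lambda\ge0$ and put $\ell=\min(y_0,U(\lambda\max k))$. For a continuous function $z:[0,\Theta]\to[\ell,S_1(0)]$, the Volterra equation
\[
\nu=(\varrho(z)-\lambda k+\omega*\nu)^+
\]
has a unique continuous solution, which depends continuously on $(\lambda,z)$. Since $q\le\lambda\max k$, one has $U(q)\ge\ell$. Now solve (\ref{linear}) with the locally Lipschitz feedback $u=\min(S_j,U(q))$. The state stays in $[\ell,S_1(0)]^n$, so it has a Lipschitz constant independent of $z$. By Schauder's theorem, the map $z\mapsto S_j(\Theta-\cdot)$ has a fixed point. This gives a solution $u_\lambda$ of (\ref{minform}). By (\ref{duality}), $u_\lambda$ is the only minimizer of $T+\lambda S_1(\Theta)$ among admissible controls.

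The same bounds and Ascoli's theorem show that solutions of (\ref{minform}) with convergent parameters $(\Theta,\lambda)$ have a subsequence that converges to a solution. Hence the final value $S_1^\lambda(\Theta)$ given by $u_\lambda$ is continuous in $\lambda$. Comparison with the control $\varepsilon$ gives
\begin{equation}\label{lambdabound}
\lambda\big(S_1^\lambda(\Theta)-S_1^\varepsilon(\Theta)\big)\le\Theta\,c(\varepsilon).
\end{equation}
So $S_1^\lambda(\Theta)<\Sl$ for large $\lambda$, and (\ref{slack}) holds either for $\lambda=0$ or, by continuity, for some $\lambda>0$. The assertions about extremals follow from (\ref{duality}).

By (\ref{slack}) and (\ref{lambdabound}), the multiplier $\lambda$ of an extremal is locally bounded on the open set $\{F^0(\Theta)<\Sl\}$. Therefore extremals whose parameters $(\Theta,\Sl)$ converge in this set have a subsequence converging to an extremal. This proves that $J$ is continuous there. When $(\Theta,\Sl)$ approaches a point where $F^0(\Theta)=\Sl$, the inequality $(k*u)(\Theta)\le\Sl-F^0(\Theta)$ forces $\int_0^{\Theta/2}u\to0$, and $J\to\infty$ by Jensen's inequality. The lower bound on $J$ follows from $u\le S_1(0)$.\qed

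For the rest of this section we assume that $F_j\equiv y_0$. This holds always for $(P_n)$, and for $(P_1)$ when the initial state is uniform. To an extremal we attach the numbers
\[
d=y_0-u(0)\ge0,\qquad H=c(u(0))-d\,\varrho(u(0))-\lambda P(\Theta),\qquad A=\lambda P'(\Theta)+d\,q'(\Theta).
\]
The condition $H=0$ is the transversality condition for a free horizon. It implies $\lambda>0$, because $\lambda=0$ gives $q\le0$, $u\equiv y_0$ and $H=c(y_0)$.

Let $\sigma_*\in(0,\Theta)$ be such that $\nu>0$ on $[0,\sigma_*]$. Define $\hat\nu$ by the Volterra equation $\hat\nu-\omega*\hat\nu=-\lambda k$ on $[0,\sigma_*]$, and by $\hat\nu=0$ afterwards. Put
\begin{equation}\label{BC}
f=\lambda k+\hat\nu-\omega*\hat\nu,\qquad B=\lambda P(\Theta)+d\,f(\Theta),\qquad C=\int_0^\Theta\frac{f^2}{c''(u)}\,d\sigma .
\end{equation}
The function $f$ vanishes on $[0,\sigma_*]$. If $\lambda>0$, it is positive afterwards, because $\hat\nu\le0$. The numbers $B$ and $C$ depend continuously on $\sigma_*$, and the same formulas define their limits when $\sigma_*$ tends to a zero of $\nu$.

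\begin{lemma}\label{criterion}
Assume that $F_j\equiv y_0$, and that every extremal with $H=0$ and $A>0$ admits some $\sigma_*$ for which $B^2>AC$. Then $(P_j)$ has exactly one optimal control. There is an extremal with $H=0$, and the control of every such extremal is the optimal one.
\end{lemma}

\proof Take any extremal and extend $\nu$ by the constant $\nu(\Theta)$ beyond $\Theta$. Let $\hat\nu$ be as above, or let $\hat\nu=\nu$, in which case (\ref{BC}) gives $f=r$. In both cases $\nu+\theta\hat\nu\ge0$ for small $|\theta|$, and the multiplier $((1+\theta)\lambda,\nu+\theta\hat\nu)$ replaces $r$ by $r+\theta f$.

One has $\varphi'(r(\Theta))=d$. If $d>0$, then $r=q$ is $C^1$ near $\Theta$, and in any case $r$ is Lipschitz. Taylor's formula therefore gives
\begin{equation}\label{taylor}
\begin{split}
J(\Theta+s)&\ge\Phi\big(\Theta+s,(1+\theta)\lambda,\nu+\theta\hat\nu\big)\\
&=J(\Theta)+Hs-\tfrac12\big(As^2+2Bs\theta+C\theta^2\big)+o(s^2+\theta^2).
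\end{split}
\end{equation}
There is no term linear in $\theta$, because for $s=0$ the function $\Phi$ is maximal at $\theta=0$.

Suppose that $H=0$. If $A\le0$, we take $\hat\nu=\nu$, for which $B=c(u(0))>0$, so that $B^2>AC$. If $A>0$, the hypothesis provides this inequality. The choice $\theta=-sB/C$ in (\ref{taylor}) then shows that $\Theta$ is a strict local minimizer of $J$.

At a local maximizer of $J$, strict or not, (\ref{taylor}) with $\theta=0$ would give $H=0$, which contradicts what precedes. So $J$ has no local maximizer in the interval where it is finite. Being continuous and tending to $+\infty$ at both ends, it decreases strictly up to some $\Theta^\star$ and increases strictly afterwards. With Proposition \ref{fixed}, this proves uniqueness. It also shows that $H=0$ implies $\Theta=\Theta^\star$.

Finally, (\ref{taylor}) gives $H\le0$ when $\Theta<\Theta^\star$ and $H\ge0$ when $\Theta>\Theta^\star$. By the compactness established in the proof of Proposition \ref{fixed}, there are two extremals with horizon $\Theta^\star$, one with $H\le0$ and one with $H\ge0$. They have the same control. For a given control, conditions (\ref{kkt})--(\ref{slack}) and the number $H$ are affine in $(\lambda,\nu)$. So a convex combination of the two has $H=0$.\qed

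\section{Consideration of an arbitrary number of compartments}

This section deals with $(P_n)$. Write $a=\alpha_n$, $w=\lambda\kappa$ and $y(\sigma)=S_n(\Theta-\sigma)$. Since $k'=a(\kappa-k)$, conditions (\ref{minform}) amount to the locally Lipschitz planar system
\begin{equation}\label{planar}
q'=a(w-r),\qquad y'=a\,(y-U(r)),\qquad r=\max(q,\varrho(y)),
\end{equation}
with $q(0)=0$ and $y(\Theta)=y_0$. The control is $u=U(r)$, and $y$ is non-decreasing. We put $\rho=\varrho(y(0))$.

\begin{proposition}\label{shape}
Under Assumption A, the control of an extremal of $(P_n)$ is either the constant $y_0$, or there are $0<\sigma_1<\sigma_2\le\sigma_3\le\Theta$ such that
\begin{enumerate}
\item on $[0,\sigma_1)$, $\nu>0$ and $u=y$ is constant, and
\begin{equation}\label{entry}
a\lambda K(\sigma_1)=\rho\,(1+a\sigma_1);
\end{equation}
\item on $(\sigma_1,\sigma_3)$, $u=U(q)<y$, with
$q(\sigma)=\lambda k(\sigma)-(\lambda k(\sigma_1)-\rho)e^{-a(\sigma-\sigma_1)}$;
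\item $q'>0$ on $[\sigma_1,\sigma_2)$ and $q'<0$ on $(\sigma_2,\sigma_3)$;
\item if $\sigma_3<\Theta$, then $\sigma_2<\sigma_3$ and $u=y=y_0$ on $[\sigma_3,\Theta]$.
\end{enumerate}
In the second case, either $\sigma_2=\Theta$ and $q'(\Theta)>0$, or else $A\le0$.
\end{proposition}

\proof Uniqueness of the solutions of (\ref{planar}) gives the following observation:

\smallskip
\noindent$(*)$ if $q(\sigma_0)=\varrho(y(\sigma_0))$ and $w\le\varrho(y(\sigma_0))$ on $[\sigma_0,\Theta]$, then $u=y$ is constant on $[\sigma_0,\Theta]$.

\smallskip
Near $\sigma=0$ one has $q<\varrho(y)$, so $u=y$ is constant and $q=a(\lambda K-\rho\sigma)$. If $u$ is constant on $[0,\Theta]$, it therefore equals $y_0$. Otherwise $q$ reaches $\rho$ at a first point $\sigma_1<\Theta$, which gives item 1 and $\lambda>0$.

One has $w(\sigma_1)\ge\rho$ because $q'(\sigma_1)\geq0$, and $w>\rho$ somewhere in $(0,\sigma_1)$ because $q(\sigma_1)>0$. If $w(\sigma_1)=\rho$, then $w$ decreases after $\sigma_1$, and $u$ is constant by $(*)$. Hence $w(\sigma_1)>\rho$.

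After $\sigma_1$, and as long as $w>q$, the function $q$ increases while $\varrho(y)$ does not. So $q>\varrho(y)$ and $q'=a(w-q)>0$. If $w>q$ on $[\sigma_1,\Theta]$, we take $\sigma_2=\sigma_3=\Theta$.

Otherwise let $\sigma_2\le\Theta$ be the first zero of $w-q$ after $\sigma_1$. There $w'=(w-q)'\le0$, so $w'<0$ afterwards. As long as $q>\varrho(y)$, the equation $(w-q)'=w'-a(w-q)$ keeps $w-q$, and hence $q'$, negative. If $q$ comes back to $\varrho(y)$ at a first point $\sigma_3$, then $(*)$ applies at that point. If not, we take $\sigma_3=\Theta$. In both situations $\beta(\Theta)\le0$ and $d\,q'(\Theta)\le0$, so $A\le0$ by (\ref{P}). The formula in item 2 is the solution of $q'=a(w-q)$, $q(\sigma_1)=\rho$.\qed

\begin{proposition}\label{main}
Under Assumption A, for any $n\ge2$, any volumes and any initial state in $\mathcal D$ with $S_1(0)>\Sl$, problem $(P_n)$ has exactly one optimal control. A control is optimal if and only if it comes from an extremal with $H=0$.

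The optimal flow rate is continuous. Unless it is constant, there are times $0\le t_1\le t_2<t_3<T$ such that it is constant on $[0,t_1]$, strictly decreasing on $[t_1,t_2]$, strictly increasing on $[t_2,t_3]$, and constant on $[t_3,T]$. On each constant phase of positive length, $S_r=S_n$.
\end{proposition}

\proof The shape is Proposition \ref{shape} read in forward time, since $U$ is decreasing and $\mu$ is increasing. It remains to check the hypothesis of Lemma \ref{criterion}. Consider an extremal with $H=0$ and $A>0$.

Suppose first that $u$ is constant. Then $d=0$ and $P'(\Theta)>0$, so $\beta(\Theta)>0$ by (\ref{P}). Thus $\kappa$ increases on $(0,\Theta]$, and $q=a(\lambda K-\rho\sigma)$ is convex. Since $q(0)<\rho$ and $q(\Theta)\le\rho$, one has $\nu=\rho-q>0$ on $[0,\Theta)$. When $\sigma_*\to\Theta$, $C$ tends to $0$ while $B=\lambda P(\Theta)=c(y_0)>0$. So $B^2>AC$ for $\sigma_*$ close to $\Theta$.

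Suppose now that $u$ is not constant. By Proposition \ref{shape}, $q'=a(w-q)>0$ on $[\sigma_1,\Theta]$. By continuity, it is enough to prove $B^2>AC$ for the limiting value $\sigma_*=\sigma_1$.

The function $\hat q=\lambda k-\omega*\hat\nu$ satisfies $\hat q'=a(w-f)$ and $\hat q(0)=0$. One has $f=0$ before $\sigma_1$ and $f=\hat q$ after $\sigma_1$. Hence, on $[\sigma_1,\Theta]$,
\[
f'=a(w-f),\qquad f(\sigma_1)=a\lambda K(\sigma_1),
\]
the value at $\sigma_1$ being the right limit. Put $\chi=q'/f>0$ on this interval. Then
\[
\chi'=\frac{aw}{f}\,(\beta-\chi),\qquad
\chi(\sigma_1)=\frac{\kappa(\sigma_1)}{K(\sigma_1)}-\frac1{\sigma_1+1/a}>\beta(\sigma_1),
\]
by (\ref{entry}) and Lemma \ref{kernels}(b). Since $\beta$ is non-increasing, $(\chi-\beta)'\ge-(aw/f)(\chi-\beta)$. So $\chi>\beta$ on the whole interval, and $\chi$ is decreasing. With (\ref{P}) we obtain
\begin{equation}\label{twobounds}
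A\le\chi(\Theta)B,\qquad C\le\frac1{\chi(\Theta)}\int_{\sigma_1}^\Theta\frac{fq'}{c''(u)}\,d\sigma .
\end{equation}

Differentiating with respect to $\sigma$, one has $(y-u)'=a(y-u)+q'/c''(u)$, and therefore
\[
\big(f\,(y-u)\big)'=aw\,(y-u)+\frac{fq'}{c''(u)} .
\]
The function $y-u$ vanishes at $\sigma_1$, is positive afterwards, and equals $d$ at $\Theta$. So the integral in (\ref{twobounds}) is strictly less than $d\,f(\Theta)\le B$. This gives $AC<B^2$.\qed

\begin{remark}\label{shooting}\rm
The optimal control is determined by the three numbers $\Theta$, $\lambda$ and $y(0)$, whatever the value of $n$. One integrates (\ref{planar}) and imposes $y(\Theta)=y_0$, $S_1(\Theta)=\Sl$ and $H=0$. By Proposition \ref{main}, these equations have a solution, and any solution with positive entries gives the optimal control. For a uniform initial state $P=0$, and $H=0$ reads
\[
\mu(u(0))=\mu'(u(0))\,(y_0-u(0)).
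\]
There is then no initial constant phase, and the control starts from the value that is optimal for a perfectly mixed resource, as noticed in \cite{GHRR} for $n=2$.
\end{remark}

\begin{remark}\rm
All four phases can occur, for every $n$. Suppose that $H=0$ and $q(\Theta)\ge\varrho(y_0)$. Then $\varrho(u(0))=q(\Theta)\le\lambda k(\Theta)$ and $\lambda P(\Theta)\le c(u(0))$. By convexity of $c$,
\[
\frac{P(\Theta)}{k(\Theta)}\le\frac{c(u(0))}{\varrho(u(0))}\le y_0+\frac{\mu(y_0)}{\mu'(y_0)} .
\]
If $\alpha_1<\alpha_i$ for all $i\geq2$, then $k_1/k\ge\prod_{i\ge2}(1-\alpha_1/\alpha_i)$, so this inequality fails when $S_1(0)-S_2(0)$ is large. The optimal control then begins with a constant phase. If also $y_0\ge\Sl$, it cannot remain constant, and by Proposition \ref{shape} the three other phases follow.
\end{remark}

\begin{proposition}\label{constant}
Under Assumption A, the optimal control of $(P_n)$ is constant if and only if $y_0<\Sl$ and
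\begin{equation}\label{setI}
\frac{\mu'(y_0)}{\mu(y_0)}\,P(\Theta_0)\ \ge\ \max_{0\le\sigma\le\Theta_0}\frac{K(\sigma)}{\sigma+1/\alpha_n},
\end{equation}
where $\Theta_0$ is defined by $F(\Theta_0)=\Sl$. For $n=2$, with $L=\ln\frac{S_1(0)-y_0}{\Sl-y_0}$, this condition reads
\begin{equation}\label{setI2}
(\Sl-y_0)\,\frac{\mu'(y_0)}{\mu(y_0)}\ \ge\ \max_{0\le x\le L}\frac{1-e^{-x}}{x+\alpha_1/\alpha_2}.
\end{equation}
\end{proposition}

\proof By Proposition \ref{shape}, a constant optimal control equals $y_0$. This control reaches the target exactly when $y_0<\Sl$, and it does so at $\Theta_0$. The condition $H=0$ forces $\lambda=c(y_0)/P(\Theta_0)$. By (\ref{planar}), one obtains an extremal exactly when
\[
a\big(\lambda K(\sigma)-\varrho(y_0)\sigma\big)\le\varrho(y_0)\quad\text{on }[0,\Theta_0].
\]
This is (\ref{setI}), and Proposition \ref{main} concludes. For $n=2$ one has $K(\sigma)=1-e^{-\alpha_1\sigma}$, $\alpha_1\Theta_0=L$ and $P(\Theta_0)=\alpha_1(\Sl-y_0)$.\qed

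\begin{remark}\label{correction}\rm
Condition (\ref{setI2}) is not the one in \cite[Proposition 6]{GHRR}. The adjoint equations used there omit the term caused by the dependence of the bound $S_r\le S_2$ on the state. This term matters on a constant phase, where lowering $S_2$ also lowers the largest admissible flow rate.

For example, take $\mu(s)=s$, $\alpha_1=\alpha_2$, $\Sl=4$ and $S(0)=(3+e,3)$. Then $L=1$, and (\ref{setI2}) is the true inequality $1/3\ge(1-e^{-1})/2$. So the constant control is optimal. The conditions of \cite{GHRR} would require $3\le4e/(1+e)$ or $3/e\le1$, and both fail. Their conclusions on the final phase and on uniqueness are confirmed by Proposition \ref{main}, whose proof does not use these adjoint equations.
\end{remark}

\section{Consideration of flow rates up to washout}

We turn to $(P_1)$, for which $\omega=k$. The following lemma expresses the variation diminishing property of $k$ (see \cite{Karlin}).

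\begin{lemma}\label{logconcave}
Let $\lambda>0$, let $\nu\ge0$ be continuous, and suppose that $q=\lambda k-k*\nu$ satisfies $q(\Theta)>0$. Then $q>0$ and $q/k$ is non-increasing on $(0,\Theta]$. Moreover, there is $\sigma_2\in(0,\Theta]$ such that $q'/q$ is positive and non-increasing on $(0,\sigma_2)$, and negative on $(\sigma_2,\Theta]$.
\end{lemma}

\proof The ratio $q/k=\lambda-\int_0^\sigma\nu(s)\,\frac{k(\sigma-s)}{k(\sigma)}\,ds$ is non-increasing by Lemma \ref{kernels}(a). Hence $q>0$ on $(0,\Theta]$.

Extend $\nu$ by a constant to $[0,\infty)$. Fix $\gamma\ge0$ and put $g_i=e^{-\gamma\sigma}(\lambda k_i-k_i*\nu)$. We claim that there are $0\le m_i\le b_i\le\infty$ such that $g_i>0$ on $(0,b_i)$, $g_i\le0$ after $b_i$, $g_i'>0$ on $(0,m_i)$, and $g_i'<0$ on $(m_i,b_i)$.

For $i=1$ this holds with $m_1=0$, since $g_1(0)>0$ and $g_1'\le-(\alpha_1+\gamma)g_1$. For $i\ge2$ one has $g_i(0)=0$ and
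\[
g_i'=\alpha_ig_{i-1}-(\alpha_i+\gamma)g_i,\qquad
\big(e^{(\alpha_i+\gamma)\sigma}g_i'\big)'=\alpha_ie^{(\alpha_i+\gamma)\sigma}g_{i-1}' .
\]
So $g_i>0$ on $(0,b_{i-1}]$. The function $e^{(\alpha_i+\gamma)\sigma}g_i'$ is positive just after $0$, increases up to $m_{i-1}$, and decreases strictly on $(m_{i-1},b_{i-1})$. From $b_{i-1}$ on, one has $g_i'\le-(\alpha_i+\gamma)g_i$. Thus $g_i$ decreases while it is positive, and stays non-positive once it vanishes. This proves the claim, with $m_i>0$.

For $i=n$, the claim says that on $(0,\Theta]$ the function $q'/q-\gamma$ is first positive, vanishes at most once, and is negative after its zero. As this holds for every $\gamma\ge0$, the lemma follows.\qed

\begin{proposition}\label{washout}
Under Assumption A, for any $n\ge2$, any volumes and any uniform initial state $S_1(0)=\dots=S_n(0)>\Sl$, problem $(P_1)$ has exactly one optimal control. A control is optimal if and only if it comes from an extremal with $H=0$.

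The optimal flow rate is continuous, and there are times $0\le t_1<t_2<T$ such that it decreases strictly on $[0,t_1]$, increases strictly on $[t_1,t_2]$, and decreases strictly on $[t_2,T]$. One has $S_r<S_1$ before $t_2$ and $S_r=S_1$ afterwards. The minimal time is strictly smaller than that of $(P_n)$.
\end{proposition}

\proof Consider an extremal with $H=0$. Since $P=0$, one has $d>0$ and $q(\Theta)=\varrho(u(0))>0$, so Lemma \ref{logconcave} applies. Put $\tau_1=\Theta-\sigma_2$. The function $\bar u(\tau)=U(q(\Theta-\tau))$ decreases strictly on $[0,\tau_1]$ and increases strictly to $+\infty$ on $[\tau_1,\Theta)$, and $u=\min(S_1,\bar u)$.

\smallskip
{\em Shape.} Let $\tau_2\in(0,\Theta)$ be the first point where $S_1=\bar u$. For $\tau\le\min(\tau_1,\tau_2)$, the value $S_1(\tau)$ is an average of $y_0$ and of past values of the decreasing control, with positive weight on $y_0$. So $S_1(\tau)>u(\tau)$, and consequently $\tau_2>\tau_1$. Put $\sigma_1=\Theta-\tau_2$, so that $\nu=0$ on $[\sigma_1,\Theta]$.

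By (\ref{conv}), for $\tau\ge\tau_2$,
\begin{equation}\label{slope}
-S_1'(\tau)=G(\tau)-\int_{\tau_2}^\tau k(\tau-s)u'(s)\,ds,\qquad
G(\tau):=d\,k(\tau)-\int_0^{\tau_2}k(\tau-s)u'(s)\,ds .
\end{equation}
One has $u'\le0$ on $(0,\tau_1)$ and $u'\ge0$ on $(\tau_1,\tau_2)$. So Lemma \ref{kernels}(a) shows that $G(\tau)/k(\tau-\tau_1)$ is non-increasing for $\tau>\tau_1$. Let $g$ be its value at $\Theta$.

By Fubini's theorem, and because $q(\Theta-s)=-c'(u(s))$ for $s\le\tau_2$,
\[
\lambda G(\Theta)-\int_0^\Theta\nu(\sigma)G(\Theta-\sigma)\,d\sigma
=d\,q(\Theta)-\int_0^{\tau_2}q(\Theta-s)u'(s)\,ds=c(u(\tau_2))-H>0 .
\]
For $\sigma\in[0,\sigma_1]$ one has $G(\Theta-\sigma)\ge g\,k(\sigma_2-\sigma)$, with equality at $\sigma=0$. So the left-hand side is at most $g\,q(\sigma_2)$. Hence $g>0$, and $G>0$ on $[\tau_2,\Theta]$.

In particular $S_1'(\tau_2)<0$. As long as $S_1'<0$ after $\tau_2$, one has $u=S_1<\bar u$, and (\ref{slope}) gives $-S_1'\ge G>0$. So $S_1'$ does not vanish on $[\tau_2,\Theta]$. This proves the announced shape, and also that $\nu>0$ on $[0,\sigma_1)$.

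\smallskip
{\em Uniqueness.} Suppose moreover that $A=d\,q'(\Theta)>0$, so that $\sigma_2=\Theta$. As in Proposition \ref{main}, it is enough to prove $B^2>AC$ for $\sigma_*=\sigma_1$. On $(\sigma_1,\Theta]$,
\[
f(\sigma)=\lambda k(\sigma)+\int_0^{\sigma_1}k(\sigma-s)\,|\hat\nu(s)|\,ds ,
\]
so $f/k$ is non-decreasing by Lemma \ref{kernels}(a). By Lemma \ref{logconcave}, the positive functions $f/q$, $q$ and $q/q'$ are non-decreasing there. So is $f^2/q'=(f/q)^2\,q\,(q/q')$. Since $q'/c''(u)=-du/d\sigma$ and $u(\tau_2)=S_1(\tau_2)<y_0$,
\[
C=\int_{\sigma_1}^\Theta\frac{f^2}{q'}\,\frac{q'}{c''(u)}\,d\sigma
\le\frac{f(\Theta)^2}{q'(\Theta)}\big(u(\tau_2)-u(0)\big)<\frac{d\,f(\Theta)^2}{q'(\Theta)}=\frac{B^2}{A}.
\]
Lemma \ref{criterion} applies.

Finally, the optimal control of $(P_n)$ is admissible for $(P_1)$, since $\mathcal D$ is invariant. It ends with a constant phase, so it is not the optimal control of $(P_1)$.\qed

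Uniqueness does not extend to all of $\mathcal D$. The reason is that returning very polluted water to the resource raises the washout bound later on, and so allows faster pumping.

\begin{proposition}\label{counter}
Let $\mu(s)=s$. There are $n$, volumes, an initial state in $\mathcal D$ and a threshold for which $(P_1)$ has two optimal controls with different pumped volumes.
\end{proposition}

\proof Only the ratios of the $\alpha_i$ matter, up to a change of time scale. Take $n=m+1$ and
\[
\alpha_1=N\ge m,\quad \alpha_2=\dots=\alpha_n=m,\qquad S_1(0)=2+N^2,\quad S_2(0)=\dots=S_n(0)=2 ,
\]
and let $\Sl$ range over $[1,3]$. Put $b=200$ and $\eta=1/b$. Let $X$ be a random variable with density $k$. As $m\to\infty$, uniformly in $N\ge m$, $X$ tends to $1$ in probability and $\E e^{2X}$ stays bounded. We fix $m\ge3$ such that, for all $N\ge m$,
\begin{equation}\label{conc}
b\,\E\big[e^X;\ |X-1|\ge\eta/2\big]<1/2 .
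\end{equation}
We then take $N$ large.

\smallskip
{\em Lower bounds.} For $\tau\ge1/4$ one has $F^0(\tau)\le2+N^2e^{-N\tau}\le3$. Lemma \ref{kernels}(a), applied with the rate $N$ placed last, gives $k'/k\ge(m-1)/\sigma-m$. So $k'/k\ge-m$ everywhere, and $k$ increases on $(0,1/2]$.

Suppose that $\Theta\ge1/2$ and $S_1(\Theta)\le3$, and let $\tau\in[\Theta-1/4,\Theta]$. Then
\[
(k*u)(\tau)\le e^{m/4}(k*u)(\Theta)\le3e^{m/4},
\]
and the factor $e^{m/4}$ can be dropped when $\Theta=1/2$. Since $u\le S_1=F^0+k*u$, we obtain
\begin{equation}\label{barrier}
J(1/2)\ge\frac1{24},\qquad J(\Theta)\ge\frac1{12(1+e^{m/4})}\quad\text{for }\Theta\ge1/2 .
\end{equation}

For $\Sl=3$, the control $u\equiv2$ reaches the target in time $(\ln N)/N$. So all minimizers of $J$ are smaller than $1/2$. For $\Sl=1$, one has $F^0(1/2)\ge2\,\Pr(X>1/2)>1$ by (\ref{conc}). So all minimizers are larger than $1/2$.

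\smallskip
{\em Upper bound.} We show that $S_1\le1$ can be reached in a time smaller than $1/24$. Put $\tau_0=3\ln N$ and $\Theta=\tau_0+1+\eta/2$. Use the feedback $u=\min(S_1,\psi)$, where
\[
\psi(\tau)=be^{\tau_0-\tau}\ \text{ for }\tau\le\tau_0,\qquad
\psi=1/2\ \text{ on }(\tau_0,\tau_0+\eta],\qquad \psi=b\ \text{ afterwards}.
\]
Since $u\le\psi$, and $\psi\ge S_1(0)$ on $(-\infty,1]$, inequality (\ref{conc}) gives $S_1(\Theta)\le\E\,\psi(\Theta-X)<1$. We estimate the duration $\int1/u$ on three intervals.

On $[0,1]$ one has $u=S_1\ge\max(2,N^2e^{-N\tau})$, so $\int_0^{1/N}u\ge N/2$. As $N\to\infty$, the impulse response from $u$ to each $S_i$ converges to a gamma density, locally uniformly on $(0,\infty)$. Hence, for each $\tau\in(0,1]$, there is $\zeta(\tau)>0$ such that $\min_iS_i(\tau)\ge\zeta(\tau)N$ for large $N$. By dominated convergence, $\int_0^11/u\to0$.

On $[1,\tau_0]$ the function $\psi$ decreases, so all the $S_i$ and $u$ stay above $\min(\zeta(1)N,\psi)$. The duration is at most $\tau_0/(\zeta(1)N)+1/b$, and all the $S_i(\tau_0)$ are at least $b$.

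On $[\tau_0,\Theta]$ one has $u\ge1/2$. When $\eta<\tau-\tau_0\le1-\eta/2$, one has also $S_1\ge b\,\Pr(X>1-\eta/2)\ge b/2$, and so $u\ge b/2$. The duration is at most $4\eta+2/b$.

The total is at most $7/200+o(1)$, which is smaller than $1/24$ for large $N$. By (\ref{barrier}), $\Theta=1/2$ is not a minimizer of $J$ for any $\Sl\in[1,3]$.

\smallskip
{\em Conclusion.} Consider the thresholds in $[1,3]$ for which $J$ has a minimizer in $(0,1/2]$, and those for which it has one in $[1/2,\infty)$. By Proposition \ref{fixed}, these two sets are closed and cover $[1,3]$. Both are non-empty, so they intersect. For a common threshold, $J$ has a minimizer on each side of $1/2$.\qed

\section{Discussion}

For the operation of a treatment, the results can be summarized as follows.

\medskip
\noindent1. Refining the resource into more compartments does not complicate the optimal strategy under the bound $S_r\le S_n$. The flow rate has at most one decreasing phase, followed by one increasing phase, and it ends at a constant value.

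\medskip
\noindent2. This strategy is computed from a planar differential system and three scalar equations (Remark \ref{shooting}). These equations have no spurious solution, so no comparison between extremals is needed. Solving them from the current state gives the optimal feedback.

\medskip
\noindent3. The explicit test (\ref{setI}) tells when the flow rate should be frozen until the end of the treatment.

\medskip
\noindent4. The constant final phase is a consequence of the bound $S_r\le S_n$. If all flow rates up to washout are allowed and the initial pollution is uniform, it is strictly better to finish at the washout rate. During that last phase nothing is degraded, and the pump only carries water that is already treated towards the measurement point.

\medskip
Some questions remain open. For $(P_1)$ with a non-uniform initial state, we have proved existence, the representation (\ref{minform}) and the possible failure of uniqueness, but we do not have a complete synthesis. Growth functions for which $1/\mu$ is not strictly convex are not covered. Finally, all our statements concern the quasi-steady-state model (\ref{model}), with a target defined by the concentration at the pumping point.

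\end{document}
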